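\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[Recurrence of L\'evy-Driven SDEs with Vanishing Drifts]{Recurrence, Transience and Local Asymptotics for Time-Inhomogeneous L\'evy-Driven SDEs with Asymptotically Vanishing Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

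\begin{abstract}
We study the almost sure long-time behavior of multi-dimensional L\'evy-driven SDEs whose drift vanishes as time tends to infinity. For the model of Bao and Wang, with drift $\lambda(1+t)^{-\beta}x(1+|x|^2)^{(\gamma-1)/2}$ and large jumps of index $\alpha\in(0,\infty]$, we decide between recurrence and transience in every dimension and in the whole non-explosive range of parameters, all critical cases included. The classification rests on general results for measurable drifts and for non-lattice noises attracted to a symmetric stable or Gaussian law. These are an integral test for recurrence, an integral test for the rate of escape, and a local limit theorem. They require no transition density, reversibility or uniqueness of solutions. Finally, we show that the limiting SDE does not determine recurrence. For a superlinear drift and a finite-variance noise with independent Pareto coordinates, the dimension $d$ in the recurrence criterion must be replaced by $\min\{d,d_*\}$, where $d_*=\alpha+(1+2\alpha)(1+\gamma)/(\gamma-1)$. In particular, for small $\beta$ this process is recurrent in every dimension.
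\end{abstract}

\maketitle

\section{Background and main results}

\subsection{Background}
A basic question about a Markov process on $\R^d$ is whether it keeps coming back or escapes to infinity, and, in the second case, how fast. For L\'evy processes, recurrence is decided by the Chung--Fuchs criterion \cite[Section 37]{Sato}. For Brownian motion and stable processes, the rate of escape is given by the integral tests of Dvoretzky and Erd\H{o}s \cite{DE}, Spitzer \cite{Sp} and Takeuchi \cite{Ta}. We ask the same questions for the SDE
\begin{equation}\label{sde}
\dd X_t=b(t,X_t)\,\dd t+\dd L_t,
\end{equation}
where $L$ is a L\'evy process on $\R^d$ and $b(t,x)\to0$ as $t\to\infty$ for each $x$. We call $X$ \emph{recurrent} if almost surely it visits every open ball at arbitrarily large times, and \emph{transient} if $|X_t|\to\infty$ almost surely. Without time-homogeneity, it is not even automatic that one of these alternatives holds.

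Most known answers are one-dimensional and concern noise with finite variance. Gradinaru and Offret \cite{GO} classified the diffusions on $\R$ with drift $\lambda t^{-\beta}\operatorname{sgn}(x)|x|^\gamma$, using comparison theorems. Random walks on the half-line with such a repulsive drift were studied by Menshikov and Volkov \cite{MV} and by Ngoc and Nguyen \cite{NN2}. In higher dimensions, Qin \cite{Qin} treated the elephant random walk, which corresponds to $\beta=\gamma=1$, and Ngoc and Nguyen \cite{NN1} obtained limit theorems and almost sure growth rates for repulsive drifts under a moment of order greater than two. A related line of work concerns reversible walks. Dembo, Huang and Sidoravicius \cite{DHS} found the criterion $\int^\infty f(t)^{-d}\,\dd t=\infty$ for recurrence in regular domains of growing radius $f(t)$; see \cite{LiP,Mo} for recent results on monotone environments. Neither comparison nor reversibility is available for \eqref{sde} when $d\ge2$ and $L$ has jumps.

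Our starting point is the paper \cite{BW} of Bao and Wang. For pure-jump noise and in several ranges of parameters, they found a deterministic scale $\ell_t$ such that $X_t/\ell_t$ converges in law, at an explicit rate, to the invariant measure of a time-homogeneous SDE. The limiting SDE has stable noise if the index $\alpha$ of the large jumps is less than $2$, and Brownian noise otherwise. A fixed ball shrinks to a point under this rescaling, so these results leave recurrence open.

The linear equation suggests what to expect. If $b(t,x)=-(1+t)^{-\beta}x$ with $\beta<1$ and $L$ is isotropic $\alpha$-stable, then the explicit solution gives $\ell_t=t^{\beta/\alpha}$ and $\P(|X_t|\le1)\asymp\ell_t^{-d}$. One may therefore guess that recurrence is equivalent to $\int^\infty\ell_t^{-d}\,\dd t=\infty$. We prove this for a large class of nonlinear equations. We also show that it is false for a simple equation with smooth monotone drift, and we find the correct criterion there.

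\subsection{Main results}
We write $\nu$ for the L\'evy measure of $L$, $\psi$ for its characteristic exponent, $B(x,r)$ for closed balls, and $\<x\>=(1+|x|^2)^{1/2}$.

\subsubsection{\bf Recurrence: the complete phase diagram}
The model of \cite{BW} is described by the following two assumptions.
\begin{itemize}
\item[$({\bf H}_1)$] $L$ is a non-zero symmetric pure-jump L\'evy process with
\[
\nu(\dd z)=a(z)\I_{\{|z|\le1\}}\,\dd z+c_*|z|^{-d-\alpha}\I_{\{|z|>1\}}\,\dd z,\qquad c_*>0,\quad\alpha\in(0,\infty].
\]
\item[$({\bf H}_2)$] $b(t,x)=\lambda(1+t)^{-\beta}x\<x\>^{\gamma-1}$ with $\beta,\gamma>0$ and $\lambda\ne0$.
\end{itemize}
When $\lambda>0$ we require $\gamma\le1$, since otherwise the solution may explode.

\begin{theorem}\label{T1}
Assume $({\bf H}_1)$ and $({\bf H}_2)$, with $\gamma\le1$ if $\lambda>0$. Put $\kappa=\alpha\wedge2$ and $\beta_c=(\kappa+\gamma-1)/\kappa$. For any initial law, $X$ is recurrent in the following cases and transient in all the others:
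\begin{enumerate}
\item[$(a)$] $\lambda<0$, and $(i)$ $d\le\kappa$, or $(ii)$ $\beta d<\kappa+\gamma-1$, or $(iii)$ $\beta d=\kappa+\gamma-1$ and either $\alpha\ne2$ or $\beta\ge1$;
\item[$(b)$] $\lambda>0$, $d\le\kappa$, and $(i)$ $\beta>\beta_c$, or $(ii)$ $\beta=\beta_c$ and $\gamma<1$, or $(iii)$ $\beta=\gamma=1$ and $\lambda<1/\kappa$;
\item[$(c)$] $\lambda=1/\kappa$, $\beta=\gamma=1$ and $d<\kappa$.
\end{enumerate}
\end{theorem}

The limiting SDE of \cite{BW} changes at $\beta=\beta_c$. For $\lambda<0$ and $d>\kappa$, recurrence is lost at the smaller value $\kappa\beta_c/d$, where the limiting SDE does not change.

\subsubsection{\bf Integral tests and local asymptotics: general noises and drifts}
We now allow $L$ to be asymmetric, to have a Gaussian part, and to have a singular or finite L\'evy measure.
\begin{itemize}
\item[$({\bf A}_1)$] $\operatorname{Re}\psi(\xi)>0$ for $\xi\ne0$. There is a function $\tau$, regularly varying with index $\kappa\in(0,2]$, such that $L_{\tau(R)}/R$ converges in law to $S_1$ as $R\to\infty$. Here $S$ is a symmetric $\kappa$-stable process (Gaussian if $\kappa=2$) that is not confined to a hyperplane.
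\end{itemize}
Thus $\tau(R)$ is the time the noise needs to travel a distance $R$. By \cite[Theorem 1.8.2]{BGT} we may take $\tau$ to be a $C^1$ bijection of $(0,\infty)$ with $\tau'>0$ and $R\tau'(R)/\tau(R)\to\kappa$ as $R\to\infty$.

Let $\ell_t\ge1$, defined for large $t$, tend to infinity in such a way that
\begin{equation}\label{scale}
T_t:=\tau(\ell_t)\quad\text{satisfies}\quad0\le T_t-T_s\le t-s,\qquad s\le t.
\end{equation}
The drift $b$ is measurable, and the following conditions are imposed only for large $t$.
\begin{itemize}
\item[$({\bf A}_2)$] There is $\eta\in[0,1]$ with $\eta>1-\kappa$ such that, for every $M$ and all $|x|,|y|\le M\ell_t$,
\begin{equation}\label{drift}
|b(t,0)|+|b(t,x)-b(t,y)|\le C_M\frac{\ell_t}{T_t}\Big(\frac{1+|x-y|}{\ell_t}\Big)^\eta.
\end{equation}
\item[$({\bf A}_3)$] Either
\begin{equation}\label{spread}
\nu(B(z,1))\le C|z|^{-d}/\tau(|z|),\qquad|z|\ge2,
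\end{equation}
or \eqref{drift} holds with a single constant for all $x,y\in\R^d$ with $|x-y|\le\ell_t$.
\item[$({\bf A}_4)$] There are $\varrho\in(0,1)$, $p\in(0,\kappa)$ and $c,M>0$ such that, for a.e.\ $t$ and all $|x|\ge M\ell_t$,
\[
\<x,b(t,x)\>\le\Big(\varrho\frac{\ell_t'}{\ell_t}-\frac c{T_t}\Big(\frac{\ell_t}{|x|}\Big)^p\Big)|x|^2.
\]
\end{itemize}
Condition $({\bf A}_2)$ says that the noise dominates the drift below the scale $\ell_t$. If $\kappa>1$, one may take $\eta=0$, and then it is only a bound on $|b|$. Condition $({\bf A}_4)$ says that $X_t/\ell_t$ is pushed inwards when it is large. The bound \eqref{spread} holds under $({\bf H}_1)$, and also whenever $\E|L_1|^{d+2}<\infty$. For $0<r\le\ell$, put
\[
G(r,\ell)=\int_r^{2\ell}\frac{\tau(R)}{R^{d+1}}\,\dd R.
\]

\begin{theorem}\label{T2}
Assume $({\bf A}_1)$ and $({\bf A}_2)$, and let $X$ be any global weak solution of \eqref{sde}. Let $r_t\in(0,\ell_t]$ be non-decreasing with $r_t/\ell_t$ non-increasing, and put
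\[
I=\int^\infty\frac{\dd t}{\ell_t^d\,G(r_t,\ell_t)}.
\]
\begin{enumerate}
\item[$(a)$] Assume $({\bf A}_3)$. If $I<\infty$, then a.s.\ $|X_t|>r_t$ for all large $t$. If $\int^\infty\ell_t^{-d}\,\dd t<\infty$, then $X$ is transient.
\item[$(b)$] Assume $({\bf A}_4)$. If $I=\infty$, then a.s.\ $|X_t|\le r_t$ at arbitrarily large times. If $\int^\infty\ell_t^{-d}\,\dd t=\infty$, then $X$ is recurrent.
\end{enumerate}
\end{theorem}

For $b=0$ and $T_t=t$, the integral $I$ is the one in the classical tests \cite{DE,Sp,Ta}. In the setting of Theorem \ref{T1}, let $\lambda<0$, and suppose that $q=\beta/(\kappa+\gamma-1)$ satisfies $1/d<q<1/\kappa$. The test then gives
\[
\liminf_{t\to\infty}\frac{\log|X_t|}{\log t}=\frac{qd-1}{d-\kappa}\quad\text{a.s.},
\]
which is strictly smaller than the exponent $q$ of $\ell_t$. Theorem \ref{T5} below identifies $\ell_t$ when $(1+t)^{-\beta}$ is replaced by any continuous function $\vv_t\downarrow0$. For example, let $d\ge3$, and let $L$ be centered and non-lattice with finite variance. Then all solutions with measurable drifts satisfying $|b(t,x)|\le\vv_t$ are transient if and only if $\int^\infty\vv_t^d\,\dd t<\infty$.

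The next theorem says that convergence in law automatically implies a local limit theorem. In particular, it applies to the limit laws in \cite[Theorems 1.1--1.4]{BW}. For $b=0$ it is the continuous-time form of Stone's theorem \cite{St}.

\begin{theorem}\label{T3}
Assume $({\bf A}_1)$--$({\bf A}_3)$, and suppose that $X_t/\ell_t$ converges in law to $\pi$. Then $\pi$ has a continuous density $p_\pi$, and for all $h\in C_c(\R^d)$ and $M>0$,
\[
\lim_{t\to\infty}\sup_{|y|\le M\ell_t}\Big|\ell_t^d\,\E h(X_t-y)-p_\pi(y/\ell_t)\int_{\R^d}h(x)\,\dd x\Big|=0.
\]
\end{theorem}

\subsubsection{\bf Recurrence: a critical dimension for noise with independent coordinates}
Condition $({\bf A}_3)$ excludes certain combinations of a superlinear drift with large jumps along a thin set of directions. In this situation the criterion itself changes.

\begin{theorem}\label{T4}
Assume $({\bf H}_2)$ with $\lambda<0$ and $\gamma>1$. Let the coordinates of $L$ be independent compound Poisson processes with L\'evy measure $|z|^{-1-\alpha}\I_{\{|z|>1\}}\,\dd z$, where $2<\alpha<\infty$. Put
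\[
d_*=\alpha+\frac{(1+2\alpha)(1+\gamma)}{\gamma-1}.
\]
Then $X$ is recurrent if $d\le2$ or $\beta(d\wedge d_*)\le1+\gamma$, and transient otherwise.
\end{theorem}

Suppose that we keep the times and lengths of the jumps but give them uniformly distributed directions. The new noise satisfies $({\bf H}_1)$ and has the same covariance matrix, so it leads to the same limiting SDE. Nevertheless, if $d_*\le(1+\gamma)/\beta<d$, the new process is transient by Theorem \ref{T1}, while the original one is recurrent. The reason is a two-jump mechanism. A huge jump along an axis is followed by a fast radial contraction, which makes all the other coordinates small. A second jump along the same axis then lands near the origin. The polynomial order of the probability of this event does not depend on $d$.

We close the section by describing the main ideas and their origins.
\begin{enumerate}
\item[(1)] The central estimate, Proposition \ref{P-up}, is a H\"older bound for the law of $X_t$ on all scales between $1$ and $\ell_t$. Parametrix proofs of local limit theorems, such as \cite{KM}, require smooth noise densities. We use instead test functions with compactly supported Fourier transform, a classical device for independent summands \cite{St}. At each scale we compare $X$ with the noise over a short time, in the spirit of \cite{DF}, and we freeze the drift along its flow, as in \cite{KK}. Frequency decompositions for SDEs with $\eta>1-\kappa$ appear in \cite{CZZ}. A truncation of the jumps that depends on the scale, followed by a finite bootstrap, lets us cover all $\kappa\in(0,2]$ and unbounded drifts.
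\item[(2)] The passage to almost sure statements uses hitting estimates and one weighted Lyapunov function. We need no mixing rate, no zero-one law and no convergence of the rescaled process.
\item[(3)] The upper bound in Theorem \ref{T4} uses a nonlinear version of the chain argument for the Littlewood--Offord problem, which goes back to Erd\H{o}s \cite{Er}. It was known that \emph{multiplicative} noise with independent stable coordinates can produce unbounded densities \cite{KRS}. Here the noise is additive and has finite variance, and the effect is caused by the drift.
\end{enumerate}

Section \ref{S2} contains the local estimates. Section \ref{S3} deals with hitting probabilities and with returns to the scale $\ell_t$. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S4}, Theorem \ref{T1} in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}.

\section{Local estimates for SDEs with small drifts: a multiscale approach}\label{S2}
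In Sections \ref{S2} and \ref{S3} we assume $({\bf A}_1)$ and $({\bf A}_2)$, and we fix an arbitrary $r_0\in(0,1]$. The constants $c,C>0$ may depend on $r_0$ and on the data in the assumptions, but not on times, radii or the solution. By taking regular conditional distributions, we may therefore apply all the estimates at stopping times. Uniqueness of solutions is not needed for this. We put $\delta_0=(\kappa+\eta-1)/2\in(0,1]$.

\subsection{Truncated semigroups}
We often use Potter's bounds \cite[Theorem 1.5.6]{BGT}: for each $\delta>0$,
\begin{equation}\label{potter}
C_\delta^{-1}(R/r)^{\kappa-\delta}\le\tau(R)/\tau(r)\le C_\delta(R/r)^{\kappa+\delta},\qquad r_0\le r\le R.
\end{equation}
For any $R>0$, the generator of $L$ can be written as
\[
\A h(x)=\tfrac12\operatorname{tr}(\Sigma\nabla^2h(x))+\<\mathsf b_R,\nabla h(x)\>+\int\big(h(x+z)-h(x)-\<\nabla h(x),z\>\I_{\{|z|\le R\}}\big)\nu(\dd z).
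\]
Convergence of infinitely divisible laws implies boundedness of their triplets \cite[Theorem 8.7]{Sato} and locally uniform convergence of their exponents. Hence $({\bf A}_1)$ gives
\begin{gather}
\frac{\|\Sigma\|}{R^2}+\frac{|\mathsf b_R|}R+\int\Big(1\wedge\frac{|z|^2}{R^2}\Big)\nu(\dd z)\le\frac C{\tau(R)},\qquad R\ge r_0,\label{trip}\\
\operatorname{Re}\psi(\xi)\ge c/\tau(1/|\xi|),\qquad0<|\xi|\le1/r_0.\label{symb}
\end{gather}

Let $L^\Lambda$ be $L$ with its jumps larger than $\Lambda\ge r_0$ deleted, and let $\A^\Lambda$ and $P^\Lambda_t$ be its generator and semigroup. Conditioning on the absence of such jumps in a time interval turns a solution driven by $L$ into a solution driven by $L^\Lambda$ on that interval. By \eqref{trip}, the conditioning event has probability at least $c$ if the interval has length at most $\tau(\Lambda)$.

Let $\mathcal S$ be the set of real Schwartz functions whose Fourier transform is supported in $B(0,1)$, and let $\mathcal S_0$ consist of those with integral zero. For $g\in\mathcal S$ write $g_r=r^{-d}g(\cdot/r)$. We fix $f\in\mathcal S$ with $f\ge0$, $\int f=1$ and $f>0$ on $B(0,1)$. For instance, take a multiple of $\hat\chi^2$, where $\chi\ge0$ is an even bump function supported in $B(0,1/2)$. Constants that depend on $g\in\mathcal S_0$ will be uniform on bounded subsets of the Schwartz space.

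Finally, put $[h]_r=\int\sup_{B(x,r)}|h|\,\dd x$. This quantity increases with $r$, and it does not increase when $h$ is convolved with a probability measure. By Fubini's theorem, for every measure $\mu$,
\begin{equation}\label{amal}
\int|h|\,\dd\mu\le Cr^{-d}[h]_r\sup\{\mu(B(x,r)):\operatorname{dist}(x,\operatorname{supp}h)\le r\}.
\end{equation}
The Fourier argument in the next lemma is adapted from \cite{SSW}.

\begin{lemma}\label{L-ker}
Let $g\in\mathcal S_0$, $r\ge r_0$, $N\ge2$ and $h_v=P_v^{N^2r}g_r$. For $0\le v\le\tau(Nr)$, $j\le2$ and $n\ge1$,
\[
[\nabla^jh_v]_r\le Cr^{-j},\qquad|\nabla^jh_v(x)|\le C_nr^{-d-j}\Big(1+\frac{|x|}{N^2r}\Big)^{-n},\qquad[h_{\tau(Nr)}]_r\le\frac CN.
\]
\end{lemma}

\begin{proof}
The first two bounds hold for $v=0$. The first is preserved by convolution. So is the second, because by \eqref{trip} each cumulant, and hence each moment, of $L^{N^2r}_v/(N^2r)$ is bounded.

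For the third, put $\rho=Nr$ and $F(x)=\rho^d(P^\rho_{\tau(\rho)}g_r)(\rho x)$. The function $h_{\tau(\rho)}$ is the convolution of $P^\rho_{\tau(\rho)}g_r$ with a probability measure, so it suffices to show that $[F]_1\le C/N$. We have $\hat F(\xi)=\e^{-\Psi(\xi)}\hat g(\xi/N)$, where $\Psi$ is the exponent of $L^\rho_{\tau(\rho)}/\rho$. By \eqref{trip}, each derivative of $\Psi$ of positive order is bounded by $C(1+|\xi|)$. By \eqref{potter}--\eqref{symb},
\[
\operatorname{Re}\Psi(\xi)\ge\tau(\rho)\operatorname{Re}\psi(\xi/\rho)-C\ge c|\xi|^{\kappa/2}-C,\qquad|\xi|\le N.
\]
Since $\hat g(0)=0$, the function $\hat g(\cdot/N)$ and each of its derivatives are bounded by $C(1+|\xi|)/N$, and they vanish for $|\xi|>N$. Thus each derivative of $\hat F$ has $L^1$-norm at most $C/N$. It follows that $|F(x)|\le CN^{-1}(1+|x|)^{-d-1}$.
\end{proof}

\subsection{Local estimates: upper bounds}
Until the end of Subsection \ref{S31}, we fix a large time $s$ and write $\ell=\ell_s$ and $T=T_s$. On $[s,s+4T]$ we have $T\le T_t\le5T$ and $\ell_t\asymp\ell$. Hence the assumptions \eqref{drift} on the drift hold there with $(\ell,T)$ in place of $(\ell_t,T_t)$.

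We call a process \emph{admissible} if it solves \eqref{sde} on a subinterval of $[s,s+4T]$, with an arbitrary initial law, and if it is driven either by $L^\ell$ or by $L$. The second choice is allowed only when $({\bf A}_3)$ holds.

\begin{proposition}\label{P-up}
There is $\theta>0$ with the following property. Let $M\ge1$ and $g\in\mathcal S_0$. If $r_0\le r\le R\le\ell$, $|y|\le M\ell$, and $X$ is admissible on $[t-\tau(R),t]$, then
\begin{equation}\label{up}
\P(|X_t-y|\le r)\le C(r/R)^d,\qquad|\E g_r(X_t-y)|\le C(r/R)^\theta R^{-d}.
\end{equation}
\end{proposition}

For the proof, put
\[
m_M(u,r)=\sup_{|y|\le M\ell}r^{-d}\,\P(|X_u-y|\le r).
\]
If $X$ is driven by $L$ and \eqref{spread} fails, then \eqref{drift} holds globally, and we take $M=\infty$ throughout the proof. The following lemma treats one scale.

\begin{lemma}\label{L-step}
Let $g\in\mathcal S_0$, $r_0\le r\le R\le\ell$ and $N=(R/r)^{\delta_0/7}$. Suppose that $R/r$ is large enough, depending on $M$. If $|y|\le M\ell$ and $X$ is admissible on $[u-\tau(Nr),u]$, then
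\[
|\E g_r(X_u-y)|\le CN^{-\kappa/2}(R^{-d}+m),\qquad m:=\sup_{u-\tau(Nr)\le v\le u}m_{M+3}(v,r).
\]
\end{lemma}

\begin{proof}
Put $\Lambda=N^2r$ and $u_0=u-\tau(Nr)$. Let $\chi:\R^d\to[0,1]$ be smooth, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Set $\chi_*=\chi(\cdot/(N^3r))$ and $H_v=\chi_*h_v$, with $h_v$ as in Lemma \ref{L-ker}. Since $R/r$ is large, we have $3N^3r+2\le\ell$.

Let $\bar b(v,x)$ be the average of $b(v,\cdot)$ over $B(x,1)$, which is locally Lipschitz in $x$. Solve $\dot y_v=\bar b(v,y_v)$ backwards on $[u_0,u]$ from $y_u=y$. If $M<\infty$, then $|\bar b|\le C\ell/T$ on $B(0,(M+1)\ell)$ and $\tau(Nr)/T$ is small, so $|y_v|\le(M+1)\ell$. If $M=\infty$, the solution exists because $\bar b$ has at most linear growth.

Put $Y_v=X_v-y_v$, and let $\tilde\nu$ be the L\'evy measure of the driving noise. By It\^o's formula,
\[
\E H_0(Y_u)=\E H_{\tau(Nr)}(Y_{u_0})+\int_{u_0}^u(J_1+J_2+J_3)\,\dd v,
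\]
where, with $H=H_{u-v}$ and $h=h_{u-v}$,
\begin{gather*}
J_1=\E(\A^\Lambda H-\chi_*\A^\Lambda h)(Y_v),\qquad J_2=\E\<b(v,X_v)-\bar b(v,y_v),\nabla H(Y_v)\>,\\
J_3=\E\int_{|z|>\Lambda}\big(H(Y_v+z)-H(Y_v)\big)\tilde\nu(\dd z).
\end{gather*}
By \eqref{amal} and Lemma \ref{L-ker}, $|\E H_{\tau(Nr)}(Y_{u_0})|\le Cm/N$.

To bound $J_1$, note that $\A^\Lambda H-\chi_*\A^\Lambda h=\A^\Lambda((\chi_*-1)h)-(\chi_*-1)\A^\Lambda h$. This expression involves $h$ only on $\{|x|\ge N^3r/2\}$. By \eqref{trip} with $R=r$ and Lemma \ref{L-ker}, it is bounded by $C_nr^{-d}N^{-n}/\tau(r)$. We have $\tau(Nr)\le CN^3\tau(r)$, and $R/r$ is a fixed power of $N$. Taking $n$ large, we get $\tau(Nr)|J_1|\le CR^{-d}/N$. In the same way, $|g_r-H_0|\le CR^{-d}/N$.

For $J_2$, we use \eqref{drift} on the support of $H$, together with \eqref{amal} and \eqref{potter}:
\[
\tau(Nr)|J_2|\le C\tau(Nr)\frac\ell T\Big(\frac{N^3r}\ell\Big)^\eta\frac mr\le CN^6(r/\ell)^{\delta_0}m\le Cm/N.
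\]

In $J_3$, consider first the term $H(Y_v)$, and the term $H(Y_v+z)$ for $|z|\le\ell$. By \eqref{amal} and \eqref{trip}, their total contribution is at most $Cm\tau(Nr)/\tau(\Lambda)\le CmN^{-\kappa/2}$. If $M=\infty$, the same bound covers $|z|>\ell$. If the noise is $L^\ell$, there are no such jumps. In the remaining case \eqref{spread} holds, and \eqref{amal} with radius $r_0$ gives
\[
\sup_x\int_{|z|>\ell}|H(x+z)|\,\nu(\dd z)\le C\ell^{-d}/T.
\]
This contributes at most $CR^{-d}N^{-\kappa/2}$, because $\Lambda\le R\le\ell$. Since $\kappa/2\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{P-up}$]
Choose $0<\theta\le\kappa\delta_0/14$ such that $d/\theta$ is not an integer. We prove by induction on $k$ that, for every $M$,
\begin{equation}\label{boot}
m_M(u,r)\le C_{k,M}R^{-d}(R/r)^{(d-k\theta)^+},\qquad r_0\le r\le R,\quad t-2^{-k}\tau(R)\le u\le t.
\end{equation}
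This is trivial for $k=0$. Assume it for $k$. Choose $\delta>0$ so small that, for $r'\le\delta R$, Lemma \ref{L-step} applies at radius $r'$ with a time interval shorter than $2^{-k-1}\tau(R)$. Let $j\ge0$ be the least integer with $2^jr>\delta R$. Then
\begin{equation}\label{tele}
f_r=f_{2^jr}+\sum_{0\le i<j}(f-f_2)_{2^ir},\qquad f-f_2\in\mathcal S_0.
\end{equation}
For $u\ge t-2^{-k-1}\tau(R)$ and $|y|\le M\ell$, Lemma \ref{L-step} and \eqref{boot} with $M+3$ yield
\[
\E f_r(X_u-y)\le CR^{-d}\Big(1+\sum_{i<j}\Big(\frac R{2^ir}\Big)^{(d-k\theta)^+-\theta}\Big)\le CR^{-d}(R/r)^{(d-(k+1)\theta)^+}.
\]
As $f\ge c\I_{B(0,1)}$, this proves \eqref{boot} for $k+1$.

For $k>d/\theta$, \eqref{boot} gives the first bound in \eqref{up}. One more application of Lemma \ref{L-step} gives the second bound when $R/r$ is large, and it is trivial otherwise.
\end{proof}

\subsection{Local estimates: lower bounds}
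The results of this subsection do not use $({\bf A}_3)$.

\begin{lemma}\label{L-low}
There is $a_0\in(0,1)$ with the following property. Let $r_0\le r\le R$ and $1/a_0\le R\le a_0\ell$. Let $X$ be a solution on $[t-\tau(R),t]\subset[s,s+4T]$, driven by $L^\ell$ or by $L$, and started in $B(0,a_0R)$. Then $\P(|X_t|\le r)\ge c(r/R)^d$.
\end{lemma}

\begin{proof}
By conditioning, it suffices to treat $L^\ell$. Put $A^2=1+\int|x|^2f(x)\,\dd x$ and $\phi(x)=(A^2-|x|^2)f(x)$. Then $\phi\in\mathcal S$, $\int\phi=1$ and $\phi\le C\I_{B(0,A)}$.

Let $r\le\delta R$, and choose $j\ge0$ such that $\zeta:=2^jr/(AR)\in(\delta/2,\delta]$. We telescope $\phi$ as in \eqref{tele} and apply Proposition \ref{P-up} with $r_0/A$ in place of $r_0$. This gives
\[
C(R/r)^d\,\P(|X_t|\le r)\ge R^d\,\E\phi_{r/A}(X_t)\ge\E\phi_\zeta(X_t/R)-C_1\delta^\theta.
\]
The density $p_S$ of $S_1$ is bounded and continuous, and $p_S(0)>0$ by symmetry and Fourier inversion. Fix $\delta$ so small that $\E\phi_\zeta(S_1)-C_1\delta^\theta\ge p_S(0)/2$ for all $\zeta\le\delta$.

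We claim that, as $a_0\to0$, the law of $X_t/R$ tends to that of $S_1$, uniformly over all the data. This holds for the noise increment divided by $R$, since $R\to\infty$ and $\tau(R)\nu(|z|>\ell)\to0$. For large $K$, the noise moves by at most $(K-2)R$ on the interval with probability close to $1$. On $B(0,KR)$, \eqref{drift} and \eqref{potter} give $\tau(R)|b|\le CKa_0^{\delta_0}R$ once $a_0\le1/K$. So, on this event and for small $a_0$, the process stays in $B(0,KR)$ and the drift contributes $o(R)$. This proves the claim.

The functions $\phi_\zeta$, $\delta/2\le\zeta\le\delta$, are uniformly bounded and uniformly Lipschitz. The lemma follows for $r\le\delta R$, and then for larger $r$ by monotonicity.
\end{proof}

\begin{lemma}\label{L-reach}
For $M\ge1$ and $\delta\in(0,1)$, there are $h\in(0,1]$ and $c>0$ such that, for large $s$, every solution of \eqref{sde} with $|X_s|\le M\ell$ satisfies $\P(|X_{s+hT}|\le3\delta\ell)\ge c$.
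\end{lemma}

\begin{proof}
There is $M'$, independent of $h\in(0,1]$, such that
\[
\P\Big(\sup_{u\le h}|S_u|<M',\ |x+S_h|<\delta\Big)>0,\qquad|x|\le M.
\]
For $\kappa=2$ this is the support theorem for Brownian motion. For $\kappa<2$, the support of the L\'evy measure of $S$ contains $d$ independent lines. Write $-x$ as a sum of vectors on these lines. With positive probability, $S$ makes one jump close to each non-zero summand, makes no other jump above a small threshold, and its small-jump part stays close to $0$.

The rescaled process $L_{T\cdot}/\ell$ converges to $S$ in the Skorokhod space \cite[Corollary VII.3.6]{JS}. Take a finite $\delta$-net of $B(0,M)$. We find that, with probability at least $c$, the noise moves by at most $M'\ell$ on $[s,s+hT]$ and $|X_s+L_{s+hT}-L_s|\le2\delta\ell$. On $B(0,(M+M'+1)\ell)$ we have $|b|\le C_1\ell/T$. It remains to take $h=1\wedge(\delta/C_1)$.
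\end{proof}

\section{Two preliminaries}\label{S3}

\subsection{Hitting probabilities}\label{S31}
For $r_0\le r\le\ell$, put
\begin{equation}\label{W}
W(r,\ell)=\frac{\tau(\ell)}{\ell^dG(r,\ell)}=\Big(\int_{r/\ell}^2\frac{\tau(\ell v)}{\tau(\ell)}\frac{\dd v}{v^{d+1}}\Big)^{-1}.
\end{equation}
By \eqref{potter}, $G$ and $W$ change by bounded factors when $r$ and $\ell$ do. Moreover, $W\asymp1$ if $r\asymp\ell$ or if $d<\kappa$.

\begin{proposition}\label{P-hit}
Let $X$ solve \eqref{sde}, let $M\ge1$, let $s$ be large, and let $r_0\le r\le\ell$.
\begin{enumerate}
\item[$(a)$] If $|X_s|\le M\ell$, then $X$ visits $B(0,r)$ during $[s,s+2T]$ with probability at least $cW(r,\ell)$.
\item[$(b)$] If $r\le a_0^2\ell/2$, then $X$ visits $B(0,r)$ during $[s+T,s+3T]$ with probability at most
\[
\frac C{r^dG(r,\ell)}\int_{s+T}^{s+4T}\P(|X_u|\le r)\,\dd u.
\]
Under $({\bf A}_3)$, the probability of such a visit is at most $CW(r,\ell)$ for all $r_0\le r\le\ell$.
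\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ By Lemma \ref{L-reach}, we may start at a time $s'\in[s,s+T]$ from $B(0,a_0^2\ell/2)$. By conditioning, we may replace $L$ with $L^\ell$ on $[s',s'+T]$. Lemma \ref{L-low}, with $R\in[a_0\ell/2,a_0\ell]$ and radius $r\wedge R$, shows that the mean time spent in $B(0,r)$ during $[s',s'+T]$ is at least $cT(r/\ell)^d$. Conditionally on the past at the first visit, \eqref{up} bounds this mean time by
\[
\tau(r)+C\int_r^\ell(r/R)^d\tau'(R)\,\dd R\le Cr^dG(r,\ell).
\]
The ratio of the two bounds is $cW(r,\ell)$.

$(b)$ Conditionally on the past at the first visit in $[s+T,s+3T]$, Lemma \ref{L-low} shows that the mean time spent in $B(0,r)$ during the next $T$ units of time is at least
\[
c\int_{(r\vee1)/a_0}^{a_0\ell}(r/R)^d\tau'(R)\,\dd R\ge cr^dG(r,\ell).
\]
This proves the first claim. The second follows from \eqref{up} with $R=\ell$ if $r\le a_0^2\ell/2$, and it is trivial otherwise.
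\end{proof}

\subsection{Returns to the scale $\ell_t$}

\begin{proposition}\label{P-ret}
Assume $({\bf A}_4)$. Let $w_t>0$ be continuous with $\int^\infty w_t\,\dd t/T_t=\infty$. Suppose that, for every $\delta>0$, $w_t\le C_\delta(\ell_t/\ell_u)^\delta w_u$ whenever $u\le t$. Then there is $M$ such that
\[
\int^\infty\I_{\{|X_t|\le M\ell_t\}}\frac{w_t}{T_t}\,\dd t=\infty\quad\text{a.s.}
\]
\end{proposition}

\begin{proof}
Let $V(y)=\<y\>^p-1$, so that $\<y,\nabla V(y)\>\ge pV(y)\ge0$. Put $U(t,x)=V(x/\ell_t)$ and $\delta=(1-\varrho)p$.

Let $R=(\ell_t+|x|)/2$. On $B(x,R)$ we have $|\nabla^jU|\le C(R/\ell_t)^pR^{-j}$ for $j=1,2$. Since $p<\kappa$, \eqref{potter} and \eqref{trip} give $\int_{|z|>R}|z|^p\,\nu(\dd z)\le CR^p/\tau(R)$. Therefore
\[
\A U\le\frac{C(R/\ell_t)^p}{\tau(R)}\le\frac C{T_t}\Big(1+\frac{|x|}{\ell_t}\Big)^{-(\kappa-p)/2}.
\]
With $y=x/\ell_t$, we also have
\[
\partial_tU+\<b,\nabla U\>=p\<y\>^{p-2}\Big(\frac{\<x,b\>}{\ell_t^2}-\frac{\ell_t'}{\ell_t}|y|^2\Big).
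\]
We use $({\bf A}_4)$ for $|y|>M$ and $({\bf A}_2)$ for $|y|\le M$. For large $M$ this gives
\[
\partial_tU+\<b,\nabla U\>+\A U\le-\delta\frac{\ell_t'}{\ell_t}U-\frac c{T_t}+\frac C{T_t}\I_{\{|x|\le M\ell_t\}}.
\]

Fix a large $t_0$. We may replace $w_t$ by the comparable function $\ell_t^\delta\inf_{t_0\le u\le t}w_u\ell_u^{-\delta}$, so that $w_t\ell_t^{-\delta}$ is non-increasing. Then, given $\F_{t_0}$,
\[
w_tU(t,X_t)+c\int_{t_0}^t\frac{w_u}{T_u}\,\dd u-C\int_{t_0}^t\I_{\{|X_u|\le M\ell_u\}}\frac{w_u}{T_u}\,\dd u
\]
is a local supermartingale. Stop it when the last integral reaches $n$. It is then bounded below, and so it converges to a finite limit. Since the first integral diverges, the stopping time is a.s.\ finite for every $n$.
\end{proof}

\section{General asymptotic theory and proofs of Theorem \ref{T2} and Theorem \ref{T3}}\label{S4}

\subsection{Proofs of Theorem \ref{T2} and Theorem \ref{T3}}

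\begin{proof}[Proof of Theorem $\ref{T2}$]
Fix a large $t_0$. Put $r_0=1\wedge r_{t_0}$, $t_{n+1}=t_n+T_{t_n}$ and $w_t=W(r_t,\ell_t)$. By \eqref{scale}, $T_{t_n}\le T_{t_{n+1}}\le2T_{t_n}$. Hence the continuous functions $\ell_t$, $r_t$ and $w_t$ change by bounded factors on $[t_n,t_{n+3}]$, and
\[
I=\int_{t_0}^\infty\frac{w_t}{T_t}\,\dd t\asymp\sum_nw_{t_n}.
\]

Assume $({\bf A}_3)$ and $I<\infty$. By Proposition \ref{P-hit}$(b)$ with $s=t_n$, the ball $B(0,r_{t_{n+2}})$ is visited during $[t_{n+1},t_{n+2}]$ with probability at most $Cw_{t_n}$. (If $r_{t_{n+2}}>\ell_{t_n}$, then $w_{t_n}\ge c$ and the bound is trivial.) The Borel--Cantelli lemma gives the first claim of $(a)$.

Assume $({\bf A}_4)$ and $I=\infty$. For $u\le t$ and $v\ge r_u/\ell_u$, \eqref{potter} gives
\[
\frac{\tau(\ell_tv)}{\tau(\ell_t)}\ge c_\delta\Big(\frac{\ell_u}{\ell_t}\Big)^\delta\frac{\tau(\ell_uv)}{\tau(\ell_u)}.
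\]
Since $r_t/\ell_t\le r_u/\ell_u$, \eqref{W} shows that Proposition \ref{P-ret} applies to $w$. Put
\[
\sigma_n=t_{n+1}\wedge\inf\{t\ge t_n:|X_t|\le M\ell_t\}.
\]
We obtain
\begin{equation}\label{BC}
\sum_nw_{t_n}\I_{\{\sigma_n<t_{n+1}\}}=\infty\quad\text{a.s.}
\end{equation}
Fix $y\in\R^d$, and let $E_n\in\F_{\sigma_{n+3}}$ be the event that $X$ visits $B(y,r_{t_n})$ during $[t_n,t_{n+3}]$. The drift of $X-y$ also satisfies $({\bf A}_2)$. So Proposition \ref{P-hit}$(a)$ gives $\P(E_n|\F_{\sigma_n})\ge cw_{t_n}\I_{\{\sigma_n<t_{n+1}\}}$ for large $n$. We apply L\'evy's conditional Borel--Cantelli lemma along each residue class modulo $3$, and conclude that $E_n$ occurs infinitely often. This proves the first claim of $(b)$, with an arbitrary center $y$.

It remains to show that, for constant $r_t=r$, the integrals $I$ and $\int^\infty\ell_t^{-d}\,\dd t$ converge or diverge together. The function $G(r,\ell_t)$ is non-decreasing, so this is clear if it is bounded. If it is unbounded, both integrals diverge, because \eqref{scale} gives
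\[
\frac{\dd}{\dd t}G(r,\ell_t)\le C\ell_t^{-d}T_t'\le C\ell_t^{-d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T3}$]
We apply Proposition \ref{P-up} with $s=t-T_t/2$ and $\tau(R)=T_t/2$. By \eqref{scale}, $R\le\ell_s$ and $R\asymp\ell_s\asymp\ell_t$.

First let $h$ be a real Schwartz function whose Fourier transform is supported in $B(0,1/r)$. For small $\delta>0$, telescope $h-(\int h)f_{\delta\ell_t}$ as in \eqref{tele}. We get a sum of terms $g_\rho$, with boundedly many terms for each dyadic radius $\rho\in[r,\delta\ell_t]$, and with $g$ in a bounded subset of $\mathcal S_0$. Put $\pi_\delta(v)=\int f_\delta(x-v)\,\pi(\dd x)$. Then \eqref{up} and the convergence in law yield
\[
\limsup_{t\to\infty}\sup_{|y|\le M\ell_t}\Big|\ell_t^d\,\E h(X_t-y)-\pi_\delta(y/\ell_t)\int h\Big|\le C\delta^\theta.
\]
Taking $h=f$, we see that $\pi_\delta$ is locally uniformly Cauchy as $\delta\to0$. Its limit $p_\pi$ is a continuous density of $\pi$, and the assertion holds for all $h$ as above.

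Now let $h\in C_c(\R^d)$ be supported in $B(0,K)$. It suffices to consider sequences $t_n\to\infty$ and $y_n/\ell_{t_n}\to v$. Let $\mu_n=\ell_{t_n}^d\P(X_{t_n}-y_n\in\cdot)$. Apply the previous step to the real and imaginary parts of $\e^{\mathrm i\<\xi,x\>}f_K(x)$. By L\'evy's continuity theorem, $f_K\mu_n$ converges weakly to $p_\pi(v)f_K(x)\,\dd x$. Testing against $h/f_K$ completes the proof.
\end{proof}

\subsection{Drifts with a monotone amplitude}
The next result computes the scale $\ell_t$ from the drift.

\begin{theorem}\label{T5}
Assume $({\bf A}_1)$. Let $\vv_t>0$ be continuous and decrease to $0$. Let $\eta\in[0,1]$ and $\gamma\ge\eta>1-\kappa$, and suppose that
\[
|b(t,0)|+|b(t,x)-b(t,y)|\le C\vv_t(1+|x-y|)^\eta(1+|x|+|y|)^{\gamma-\eta}.
\]
For large $t$, define $\bar\ell_t\to\infty$ by $\vv_t\bar\ell_t^{\,\gamma-1}\tau(\bar\ell_t)=1$, and put
\[
I_*=\int_1^\infty\frac{\tau(R)}{R^{d+1}}\,\dd R+\int^\infty\bar\ell_t^{\,-d}\,\dd t.
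\]
\begin{enumerate}
\item[$(a)$] If $I_*<\infty$, and either $\gamma=\eta$ or \eqref{spread} holds, then every global solution is transient.
\item[$(b)$] If $I_*=\infty$ and $\<x,b(t,x)\>\le-c\vv_t|x|^{1+\gamma}$ for $|x|\ge C$, then every global solution is recurrent.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $R^{\gamma-1}\tau(R)$ is eventually strictly increasing and tends to infinity. So $\bar\ell_t$ is continuous and non-decreasing for $t\ge t_0$. Define $\ell_t$ by
\[
\tau(\ell_t)=T_t=\inf_{t_0\le u\le t}\big(\tau(\bar\ell_u)+t-u\big).
\]
Then $\ell_t\to\infty$, \eqref{scale} holds, $\ell_t\le\bar\ell_t$, and $T_t'=1$ on the open set $\{\ell_t<\bar\ell_t\}$. Consequently,
\[
\max\{\bar\ell_t^{\,-d},\ell_t^{-d}T_t'\}\le\ell_t^{-d}\le\bar\ell_t^{\,-d}+\ell_t^{-d}T_t'\quad\text{a.e.}
\]
Thus $\int^\infty\ell_t^{-d}\,\dd t$ is finite if and only if $I_*$ is.

Since $\vv_t\ell_t^{\gamma-1}T_t\le1$, condition $({\bf A}_2)$ holds. In case $(a)$, so does $({\bf A}_3)$. In case $(b)$, take $\varrho=1/2$ and $p\in(0,\kappa)$ with $p\ge1-\gamma$. Where $\ell_t=\bar\ell_t$, condition $({\bf A}_4)$ follows from $\vv_t=\ell_t^{1-\gamma}/T_t$. Elsewhere it follows from $\ell_t'/\ell_t\ge c/T_t$ and $\<x,b\>\le0$. Now apply Theorem \ref{T2}.
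\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}
Under $({\bf H}_1)$, conditions $({\bf A}_1)$ and \eqref{spread} hold with $\tau(R)=R^\kappa$ if $\alpha\ne2$, and with $\tau(R)\sim R^2/\log R$ if $\alpha=2$. In both cases $\int^\infty\tau(R)R^{-d-1}\,\dd R=\infty$ if and only if $d\le\kappa$. For $\gamma\le1$, the map $x\mapsto x\<x\>^{\gamma-1}$ is globally $\gamma$-H\"older continuous. We write $\vv_t=(1+t)^{-\beta}$.

\begin{proof}[Proof of Theorem $\ref{T1}$]
\emph{Case} (I): $\lambda<0$ \emph{and} $\gamma>1-\kappa$. Theorem \ref{T5} applies with $\eta=\gamma\wedge1$. We have
\[
\bar\ell_t\asymp t^{\beta/(\kappa+\gamma-1)}\quad(\alpha\ne2),\qquad\bar\ell_t\asymp(t^\beta\log t)^{1/(1+\gamma)}\quad(\alpha=2).
\]
If $\alpha=2$ and $\beta d=1+\gamma$, then $\bar\ell_t^{\,d}\asymp t(\log t)^{1/\beta}$. So $I_*=\infty$ exactly in the cases listed in $(a)$.

In all the remaining cases $\gamma\le1$, and we take $T_t=1+t$. Then $T_t\ell_t'/\ell_t\to1/\kappa$, and $\int^\infty\ell_t^{-d}\,\dd t=\infty$ if and only if $d\le\kappa$.

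\smallskip
\emph{Case} (II): $\gamma\le1-\kappa$. Here $d\ge1>\kappa$, and $({\bf A}_2)$ holds with $\eta=1\wedge(1-\kappa+\kappa\beta)$. By Theorem \ref{T2}, $X$ is transient for either sign of $\lambda$, as claimed. From now on, $\lambda>0$ and $1-\kappa<\gamma\le1$.

\smallskip
\emph{Case} (III): \emph{one of the conditions $(i)$--$(iii)$ in $(b)$ holds.} Then $\vv_tT_t\ell_t^{\gamma-1}$ is bounded, so $({\bf A}_2)$ holds with $\eta=\gamma$. For $|x|\ge M\ell_t$ we have $\<x,b\>\le\lambda\vv_t(M\ell_t)^{\gamma-1}|x|^2$, and for large $M$,
\[
\limsup_{t\to\infty}\lambda\vv_tT_t(M\ell_t)^{\gamma-1}<1/\kappa.
\]
Hence $({\bf A}_4)$ holds. By Theorem \ref{T2}, $X$ is recurrent if $d\le\kappa$ and transient otherwise.

\smallskip
\emph{Case} (IV): $\beta=\gamma=1$ \emph{and} $\lambda=1/\kappa$. Condition $({\bf A}_2)$ still holds, so $X$ is transient if $d>\kappa$.

Let $d=\kappa$, and put $j=2$ if $\alpha=2$ and $j=1$ otherwise. Solving the linear equation, we find
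\[
\P(|X_t|\le r)\le C\,\E f(X_t/r)\le C\int_{|\xi|\le1/r}\exp\Big(-\int_0^t\psi\Big(\Big(\frac{1+t}{1+v}\Big)^{1/\kappa}\xi\Big)\dd v\Big)\dd\xi
\]
for fixed $r$. We estimate the inner integral by \eqref{symb}. If $|\xi|^\kappa\le t^{-3/4}$, the times $v\ge\sqrt t$ contribute at least $c|\xi|^\kappa t(\log t)^j$. For the other $\xi$, the times $v\ge t/2$ contribute at least $ct^{1/4}$. Thus $\P(|X_t|\le r)\le Ct^{-1}(\log t)^{-j}$. Moreover, $G(r,\ell_t)\ge c(\log t)^{2-j}$. By Proposition \ref{P-hit}$(b)$ with $1+s=2^n$, the ball $B(0,r)$ is visited during $[2^{n+1}-1,2^{n+2}-1]$ with probability at most $Cn^{-2}$. So $X$ is transient.

Let $d<\kappa$, so that $d=1<\alpha$. Fix $0<p<\kappa-1$. We claim that $(\A|\cdot|^p)(x)\le0$ for all $|x|\ge R_0$, if $R_0$ is large. If $\alpha<2$, then
\[
(\A|\cdot|^p)(x)=c_*|x|^{p-\alpha}\ \mathrm{p.v.}\!\int_\R\frac{|1+z|^p-1}{|z|^{1+\alpha}}\,\dd z+O(|x|^{p-2}).
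\]
The integral is strictly convex in $p$ and vanishes at $p=0$. It also vanishes at $p=\alpha-1$, as the substitution $1+z\mapsto1/(1+z)$ shows. Hence it is negative. If $\alpha\ge2$, the jumps with $|z|\le|x|/2$ contribute at most $-c|x|^{p-2}\int_{|z|\le|x|/2}z^2\,\nu(\dd z)$. This dominates the contribution $O(|x|^{p-\alpha})$ of the other jumps, and the claim follows.

Consequently, $(1+t)^{-p/\kappa}|X_t|^p$ is a non-negative local supermartingale as long as $|X_t|>R_0$. Almost surely, either it converges or $|X_t|\le R_0$ at arbitrarily large times. In both cases $\liminf_{t\to\infty}|X_t|/\ell_t<\infty$. Since $W\asymp1$ for $d<\kappa$, the series \eqref{BC} diverges for some random integer $M$. The argument following \eqref{BC}, applied for each $M$, proves recurrence.

\smallskip
\emph{Case} (V): $\beta<\beta_c$, \emph{or} $\beta=\gamma=1$ \emph{and} $\lambda>1/\kappa$. We first show that
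\begin{equation}\label{limsup}
\limsup_{t\to\infty}|X_t|/\ell_t=\infty\quad\text{a.s.}
\end{equation}
Fix $K\ge1$, and put $R=K\ell_s$ and $h(x)=\cosh(k(|x_1|\wedge3R)/R)$. Let $|x_1|\le R$. The drift and the jumps with $|z_1|>2R$ can only increase $h$. So, by the symmetry of $\nu$,
\[
\A h+\<b,\nabla h\>\ge h\int_{|z_1|\le2R}\big(\cosh(kz_1/R)-1\big)\nu(\dd z)\ge\frac{c_Kk^2}{T_s}h
\]
for large $s$. Let $\sigma=\inf\{t\ge s:|X_t^1|>R\}$. Optional stopping at $\sigma\wedge(s+T_s)$ gives
\[
1\le\e^{3k}\,\P(\sigma\le s+T_s|\F_s)+\e^{k-c_Kk^2}.
\]
For a large fixed $k$, the conditional probability is bounded below. The conditional Borel--Cantelli lemma now yields \eqref{limsup}.

Next put $U(t,x)=(\ell_t/\<x\>)^{1/2}$. For large $|x|$, we use \eqref{trip} for the jumps with $|z|\le|x|/2$ and the density in $({\bf H}_1)$ for the others. This gives $\A U\le CU/\tau(|x|)$. Hence, uniformly in $|x|\ge M\ell_t$ and as $t\to\infty$,
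\[
\partial_tU+\<b,\nabla U\>+\A U\le\frac U{2(1+t)}\Big(\frac1\kappa+o(1)+CM^{-\kappa/2}-(\lambda-o(1))(1+t)^{1-\beta}\<x\>^{\gamma-1}\Big).
\]
If $\gamma=1$, the right-hand side is negative for large $M$ and $t$. If $\gamma<1$, choose $\zeta$ with $1/\kappa<\zeta<(1-\beta)/(1-\gamma)$. For large $t$, the right-hand side is then negative when $\<x\>\le t^\zeta$, and it is at most $Ct^{-1-\delta}$ otherwise, for some $\delta>0$.

Thus $U(t,X_t)+Ct^{-\delta}$ is a non-negative supermartingale until $|X_t|\le M\ell_t$, and at that time $U\ge(1+M^2)^{-1/4}$. Starting from $|X_s|\ge K\ell_s$, the probability of ever reaching $\{|x|\le M\ell_t\}$ is therefore at most $C(K^{-1/2}+s^{-\delta})$. By \eqref{limsup}, $K$ and $s$ can be taken arbitrarily large. So $X$ is transient.
\end{proof}

\section{Proof of Theorem \ref{T4}}\label{S6}
In this section $({\bf A}_1)$ holds with $\tau(R)=R^2$. We put $q=\min\{\beta/(1+\gamma),1/2\}$ and write the equation as
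\[
\dd X_v=-k_vX_v\,\dd v+\dd L_v,\qquad k_v=|\lambda|(1+v)^{-\beta}\<X_v\>^{\gamma-1}.
\]
The main step is the following estimate.

\begin{proposition}\label{P-an}
If $d\ge3$ and $r\ge1$, then $\P(|X_t|\le r)\le t^{-q(d\wedge d_*)+o(1)}$ as $t\to\infty$.
\end{proposition}

Fix a large $t$, and put $K_v=\int_v^tk_{v'}\,\dd v'$ and $\omega=1/(6\gamma)$. For $J\subset\{1,\dots,d\}$, let $x^J$ be the projection of $x$ onto the coordinates in $J$. We first show that $X_t$ is spread out as long as the total contraction $K$ is small.

\begin{lemma}\label{L-LO}
Let $0<2u\le t$, $w=1\vee\sqrt u$ and $D\ge1$. Let $\Theta\ge0$ be a random variable determined by $\F_{t-2u}$ and by the jumps of $L$ larger than $2$. Then
\begin{equation}\label{LO1}
\E\big[\Theta;\ |X_t^J|\le D,\ K_{t-u}\le\omega\big]\le C(D/w)^{|J|}\,\E\Theta.
\end{equation}
Let $v\in(t-2u,t]$, and let $X^{v,z}$ and $K^{v,z}$ be obtained by adding to $L^i$ a jump $z$ at time $v$. Then
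\begin{equation}\label{LO2}
\int_\R\E\big[\Theta;\ |X_t^{v,z}|\le D,\ K^{v,z}_{v\wedge(t-u)}\le\omega\big]\,\dd z\le CD^dw^{1-d}\,\E\Theta.
\end{equation}
\end{lemma}

\begin{proof}
Consider two paths $X,X'$, driven by $L,L'$, which agree, together with their noises, before a time $v_0$. Suppose that $K_{v_0},K'_{v_0}\le\omega$ and that each coordinate of $L-L'$ is monotone in time. Put $\Delta=L_t-L_t'$, so that $\sup_{[0,t]}|L-L'|=|\Delta|$. We have
\[
|b(v,X_v)-b(v,X_v')|\le\gamma(k_v+k_v')|X_v-X_v'|,\qquad2\gamma\omega=1/3.
\]
Hence $\sup_{[0,t]}|X-X'|\le3|\Delta|/2$, and
\begin{equation}\label{two}
|X_t-X_t'-\Delta|\le|\Delta|/2.
\end{equation}

For $j\in J$, let $n_j$ be the number of jumps of $L^j$ in $(t-u,t]$ of size at most $2$. Condition on everything except the signs of these jumps. By \cite{BTK}, the ordered set $\{-1,1\}^{n_j}$ can be partitioned into $\binom{n_j}{\lfloor n_j/2\rfloor}\le C2^{n_j}(1+n_j)^{-1/2}$ chains.

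Take two sign configurations in the same product of chains. Each coordinate of the difference of their noises is monotone, and $|\Delta^j|$ is at least twice their distance along the $j$th chain. If both realize the event in \eqref{LO1}, then $|\Delta|\le4D$ by \eqref{two}, since $\Delta=\Delta^J$. So each product of chains contains at most $CD^{|J|}$ such configurations. The conditional probability of the event is therefore at most $CD^{|J|}\prod_{j\in J}(1+n_j)^{-1/2}$. The $n_j$ are Poisson variables, independent of each other and of $\Theta$, and $\E(1+n_j)^{-1/2}\le C/w$. This proves \eqref{LO1}.

For \eqref{LO2}, take $J=\{j:j\ne i\}$ and vary $z$ as well, so that $\Delta^i=z-z'$. Within one product of chains, \eqref{two} confines $z$ to an interval of length $4D$ and the signs to $CD^{d-1}$ configurations. We conclude as before.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{P-an}$]
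Put $\ell=t^q$, $A=d+\alpha$ and $p=\alpha\wedge(d-1)$, and fix a small $\delta>0$. Constants may depend on $\delta$. We write $x\preceq y$ if $x\le C_\delta t^{C_0\delta}y$ with $C_0$ independent of $\delta$.

Let $u_0=\ell^2t^{-6\delta}$, and let $u$ range over the numbers $2^{-n}u_0\ge t^{-A}$ with $n\ge1$. There are $O(\log t)$ of them. Put
\[
w=1\vee\sqrt u,\qquad\Gamma_u=\{K_{t-u}\le\omega<K_{t-2u}\}.
\]
Variation of constants and Abel summation give, for $s\le v$ and each coordinate $j$,
\begin{equation}\label{abel}
\big|X_v^j-\e^{-\int_s^vk}X_s^j\big|\le\osc_{[s,v]}L^j.
\end{equation}

\emph{Step} 1: \emph{contraction requires a large jump.} Call a jump \emph{big} if its size exceeds $wt^\delta$. Fix an integer $n_0>A/\delta$, and put
\[
\rho=c_1(t^\beta/u)^{1/(\gamma-1)}\ge c_1(\ell^{1+\gamma}/u)^{1/(\gamma-1)}\ge c_1\ell.
\]
Here $c_1$ is so small that, for $v\in[t/2,t]$, the inequality $k_v\ge\omega/(2u)$ forces $|X_v^i|\ge8n_0\rho$ for some $i$. Note that $wt^{2\delta}=o(\ell)$.

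Consider the window $[t-2u-(n_0+1)C_1u,\,t]\subset[t/2,t]$, where $C_1$ is a large constant. Let $\Omega_u$ be the event that this window contains at most $n_0$ big jumps, and that the sum of the other jumps oscillates by at most $wt^{2\delta}$ on it. The number of big jumps is Poisson with mean at most $Ct^{-2\delta}$. The oscillation is controlled by the exponential maximal inequality with parameter $1/(wt^\delta)$. Hence $\P(\Omega_u^c)\le Ct^{-A}$.

Let $\tilde X$ be $X$ minus the sum of the non-big jumps since the start of the window. On $\Omega_u$ we have $|X-\tilde X|=o(\rho)$. So, between big jumps,
\begin{equation}\label{down}
\frac{\dd}{\dd v}\log|\tilde X_v|\le-\frac{k_v}{1+\delta}\le-ct^{-\beta}|\tilde X_v|^{\gamma-1}\qquad\text{when }|\tilde X_v|\ge\rho.
\end{equation}
If $C_1$ is large, this brings $|\tilde X|$ down to $\rho$ within time $C_1u$ from any position. One of the first $n_0+1$ intervals of length $C_1u$ in the window has no big jump. Its right endpoint $s\le t-2u$, which is one of $n_0+1$ deterministic times, satisfies $|X_s|\le2\rho$.

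On $\Omega_u\cap\{K_{t-2u}>\omega\}$ there is $v\in(t-2u,t]$ with $K_v\le\omega$ and $k_v\ge\omega/(2u)$. Then $|X_v^i|\ge8n_0\rho$ for some $i$. By \eqref{abel}, $L^i$ has a jump of size at least $\rho$ in $(s,v]$. The probability that the window contains a jump of this size is at most
\begin{equation}\label{one}
Cu\rho^{-\alpha}\le C(w/\ell)^\alpha.
\end{equation}

\emph{Step} 2: \emph{the transverse coordinates.} Let $|J|=d-1$ and $1\le D\le\sqrt{u_0}$. Split the sample space into $\{K_{t-u_0}\le\omega\}$, the events $\Gamma_u$ with $u\ge D^2$, and a remaining event $\{K_{t-2u}>\omega\}$ with $u\asymp D^2$. On $\Gamma_u$, apply \eqref{LO1} with $\Theta$ the indicator of the event estimated in \eqref{one}. We get
\[
\P(|X_t^J|\le D)\preceq(D/\ell)^{d-1}+\sum_{u\ge D^2}(D/w)^{d-1}(w/\ell)^\alpha+(D/\ell)^\alpha\preceq(D/\ell)^p.
\]
The resulting bound is trivial for $D>\sqrt{u_0}$. It also holds with any $s\in[t/2,t]$ in place of $t$. Hence, with $p'=p/(1+2\delta)$,
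\begin{equation}\label{neg}
\E(1+|X_s^J|)^{-p'}\preceq\ell^{-p'}.
\end{equation}

\emph{Step} 3: \emph{the jump back.} We now work on $\Gamma_u\cap\Omega_u\cap\{|X_t|\le r\}$. By a union bound we may fix $s$ and $i$ from Step 1, and we put $J=\{j:j\ne i\}$. By \eqref{abel} on $[v,t]$, $L^i$ has a second jump $z$, with $|z|\ge\rho$, at a time $v'\in(v,t]$. Moreover, $K_{v'\wedge(t-u)}\le\omega$.

Let $Z$ be the maximum of $wt^\delta$ and the sizes of the jumps of $L^J$ in $(s,t]$. Let $\Pi$ be the product of $1+|\Delta L^i|/\rho$ over the big jumps of $L^i$ in $(s,t]$. A big jump increases $\log(\rho\vee|\tilde X|)$ by at most $\log(1+|\Delta L|/\rho)$, and $k\le C/u$ when $|\tilde X|\le\rho$. If $Z\le\ell$, then \eqref{down} and $|X_s|\le2\rho$ therefore give $\e^{K_s}\le C\Pi^{1+\delta}$. In that case \eqref{abel} on $[s,t]$ yields
\[
1+|X_s^J|\preceq Z\,\Pi^{1+\delta}.
\]
Let $E$ be the event that $L^i$ has a jump of size at least $\rho$ in $(s,t]$, and put
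\[
\Theta=\I_E\Big(\I_{\{Z>\ell\}}+\Big(\frac{Z\,\Pi^{1+\delta}}{1+|X_s^J|}\Big)^{p'}\Big).
\]
Since $p'(1+\delta)<\alpha$, we have shown that $1\preceq(|z|/\rho)^\alpha\,\Theta$, where $\Theta$ is computed from the noise with the jump $(v',z)$ removed.

We sum over $(v',z)$ by the Mecke formula \cite[Theorem 4.1]{LP}. For $|z|\ge\rho$ we have $(|z|/\rho)^\alpha|z|^{-1-\alpha}\le\rho^{-1-\alpha}$. By \eqref{LO2}, the probability of our event is thus
\[
\preceq u\rho^{-1-\alpha}w^{1-d}\,\E\Theta.
\]
The variables $X_s$, $Z$ and $(\Pi,\I_E)$ are independent. Since $u(wt^\delta)^{-\alpha}\le1$, the exponential formula for Poisson processes gives $\E\Pi^{p'(1+\delta)}\le C$. The Mecke formula then gives $\E[\Pi^{p'(1+\delta)};E]\le Cu\rho^{-\alpha}$. Also $\E Z^{p'}\le C(wt^\delta)^{p'}$ and $\P(Z>\ell)\le C(w/\ell)^\alpha$. Together with \eqref{neg}, these bounds give $\E\Theta\preceq u\rho^{-\alpha}(w/\ell)^p$. Therefore
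\begin{equation}\label{final}
\P\big(\Gamma_u\cap\Omega_u\cap\{|X_t|\le r\}\big)\preceq u^2\Big(\frac u{\ell^{1+\gamma}}\Big)^{\frac{1+2\alpha}{\gamma-1}}w^{1-d}\Big(\frac w\ell\Big)^p.
\end{equation}

\emph{Step} 4: \emph{summation.} The right-hand side of \eqref{final} is increasing for $u\le1$, and it is a power of $u$ on $[1,\ell^2]$. At $u=\ell^2$ it equals $\ell^{4-2\alpha-d}\le\ell^{-d}$. At $u=1$ it equals $\ell^{-(d_*-\alpha)-p}$, which is at most $\ell^{-(d\wedge d_*)}$ because $d_*-\alpha>1$.

Two events remain. By \eqref{LO1}, $\P(|X_t|\le r,\ K_{t-u_0}\le\omega)\preceq\ell^{-d}$. If $|X_t|\le r$ and $K_{t-2t^{-A}}>\omega$, then $L$ jumps in the last $2t^{-A}$ units of time, and this has probability $O(t^{-A})$. Altogether, $\P(|X_t|\le r)\preceq\ell^{-(d\wedge d_*)}$. Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T4}$]
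Suppose that $d\ge3$ and $\beta(d\wedge d_*)>1+\gamma$. Then $q(d\wedge d_*)>1$. By Proposition \ref{P-an}, the mean time spent in any ball $B(0,r)$ is finite. After a visit to this ball, $X$ stays in it for one unit of time if $L$ does not jump, and this has probability at least $c$. So the probability of a visit during $[n,n+1]$ is at most $C\int_n^{n+2}\P(|X_t|\le r)\,\dd t$. By the Borel--Cantelli lemma, $X$ is transient.

If $d\le2$ or $\beta d\le1+\gamma$, then $X$ is recurrent by Theorem \ref{T5}$(b)$, which does not require \eqref{spread}.

Finally, let $\beta d_*\le1+\gamma$, so that $q\le1/d_*<1/2$. Conditions $({\bf A}_2)$ and $({\bf A}_4)$ hold with $\ell_t=t^q$. Proposition \ref{P-ret} with $w_t=t^{2q-1}$ gives
\begin{equation}\label{log}
\int^\infty\I_{\{|X_t|\le M\ell_t\}}\frac{\dd t}t=\infty\quad\text{a.s.}
\end{equation}
Let $s$ be large, $|X_s|\le M\ell_s$ and $R=s^{\beta/(\gamma-1)}$. Consider the following event, where $C_2$ is a large constant. The first jump after time $s$ is a jump of $L^1$ during $[s,s+1]$, of size at least $C_2R\ell_s$. The next jump is a jump of $L^1$ at a time $v\in[s+2,s+3]$, and it lies within distance $1$ of $-X_{v-}^1$.

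Between the two jumps the motion is radial, and $\frac{\dd}{\dd t}|X_t|^{1-\gamma}\asymp s^{-\beta}$ as long as $|X_t|\ge1$. Hence $|X_{v-}|\asymp R$, with constants independent of $C_2$. The component of $X_{v-}$ orthogonal to the first axis has length at most $CRM\ell_s/(C_2R\ell_s)\le1$. So $|X_v|\le2$. The event has probability at least
\[
c(R\ell_s)^{-\alpha}R^{-1-\alpha}=c\,\ell_s^{-d_*}\ge c/s.
\]
Now apply Lemma \ref{L-low} to $X-y$ with a fixed large radius. It shows that any given ball $B(y,r)$ is reached from $B(0,2)$ within a bounded time with probability at least $c$. By \eqref{log} and the conditional Borel--Cantelli lemma, used as after \eqref{BC} with time intervals of unit length, $X$ is recurrent.
\end{proof}

\end{document}
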